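# Sharper Bounds for Online Submodular Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online submodular cover, monotone submodular functions on $n$ priced elements arrive one at a time, each at least as hard to cover as the last. An algorithm must always hold a cover of the current function and cannot return its purchases. Gupta and Levin obtained competitive ratio $O(\ln n\cdot\ln(T f(N)/f_{\min}))$ after $T$ steps, and asked whether $f(N)$ can be replaced by the largest marginal $f_{\max}$.

We show that it can, and that the dependence on $T$ can also be removed. When $f_{\max}/f_{\min}$ is polylogarithmic in $n$, our polynomial-time algorithm has ratio $O(\ln^{3/2}n\sqrt{\ln\ln n})$ for arbitrary costs and $O(\ln n\ln\ln n)$ for unit costs, on sequences of any length. For sums of arriving functions we obtain $O(\ln n\cdot\ln(2f_{\max}/f_{\min}))$, and for matroids the optimal $O(\ln n)$. The main tool is a repair lemma: the failures of a sparse random sample, over all time steps together, can be fixed by one very cheap fractional vector.

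## 1 Introduction

Let $N$ be a set of $n$ elements with costs $c_j>0$. A set $S\subseteq N$ *covers* a monotone submodular function $f$ if $f(S)=f(N)$. Finding a cheapest cover is the Submodular Cover problem of Wolsey [Wol82]. Gupta and Levin [GL25] introduced its online version:

> Monotone submodular functions $f^{(1)},f^{(2)},\dots$ on $N$ are fixed in advance and revealed one by one. They are *time-monotone*: every cover of $f^{(t)}$ covers $f^{(t-1)}$. At time $t$ the algorithm must output a cover $S_t\supseteq S_{t-1}$ of $f^{(t)}$.

Write $f_{\max}$ and $f_{\min}$ for the largest and smallest nonzero marginals of these functions. As in [GL25], the algorithm has value oracles and knows $f_{\min}$.

The main theorem of [GL25], which to our knowledge is the best general bound so far, gives ratio $O(\ln n\cdot\ln(Tf(N)/f_{\min}))$. That paper replaces $f(N)$ by $f_{\max}$ for the subclass of 3-increasing functions and leaves the general case open. We answer this question and give a second bound that does not involve $T$. Set
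$$\rho=\max\{2,f_{\max}/f_{\min}\},\qquad \Lambda=\ln(\rho\ln n),\qquad \kappa=\min\{n,c_{\max}/c_{\min}\}.$$

**Theorem 1 (Main Theorem).** *Online submodular cover has a polynomial-time randomized algorithm whose expected cost at every time $T$ is at most*
$$O\Big(\ln n\cdot\min\big\{\ln(T\rho),\ \Lambda+\sqrt{\Lambda\ln\kappa}\,\big\}\Big)$$
*times the cost of an optimal cover of $f^{(T)}$.*

The first term of the minimum settles the open problem. The second is much smaller on long sequences. If $T\ge n$ and $\rho$ is polylogarithmic, both bounds of [GL25] are of order at least $\ln^2 n$. Theorem 1 then gives $O(\ln^{3/2}n\sqrt{\ln\ln n})$ for arbitrary costs and $O(\ln n\ln\ln n)$ for unit costs.

The natural target is $O(\ln n\ln\rho)$, the ratio known for online set cover with sets of size at most $\rho$ [GN14]. Theorem 1 attains it for unit costs whenever $\rho\ge\ln n$. We do not reach it in full generality, but we do for two basic families.

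**Theorem 2.** *For arbitrary costs and any $T$, there are polynomial-time randomized algorithms with ratio*

*(a) $O(\ln n\ln\rho)$, if $f^{(t)}=\sum_{s\le t}g_s$ for monotone submodular functions $g_s$ arriving online;*

*(b) $O(\ln n)$, if the $f^{(t)}$ are time-monotone matroid rank functions.*

Part (b) is tight already for rank one, by the standard adversary that repeatedly discards a random half of the useful elements.

### 1.1 Our Techniques.

Like [GL25], we solve Wolsey's LP online and buy a random sample drawn from its solution. Sampling shrinks the uncovered value geometrically. We apply this fact to each function obtained by contracting all elements below a cost threshold, which replaces $f(N)$ by $f_{\max}$ without strengthening the LP. Moreover, the LP solution changes only polynomially often. By time-monotonicity, it suffices to check the sample just before each change. This gives a *backup algorithm* of ratio $O(\ln n\ln(n\rho))$ (Section 2).

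To get below $\ln^2n$, we sample so sparsely that the sample may fail at every step. In Section 3 we show that a single fractional vector, of cost $O(\mathrm{OPT}/\ln^2n)$, repairs all these failures. The backup algorithm can then afford to finish the job.

The vector exists only in the analysis. We build integral repairs backwards in time for a random *subsample*, and then average over the choice of subsample. A repair element rarely keeps a large weight under this averaging, since several independent subsamples would all have to need it. Each cost class uses its own subsample, and balancing the number of classes against their width produces the square root.

Section 4 makes the algorithms efficient. We cannot separate Wolsey's LP, but submodular minimization lets us certify the one consequence of feasibility that Section 3 uses.

### 1.2 Related Work

**Submodular Cover.** Offline, the greedy algorithm is an $O(\ln\rho)$-approximation [Wol82]. Vondrák [Von07] related Wolsey's constraints to sampling by exponential clocks, and our Lemma 5 is a stopped version of his argument. Searching for violated constraints along such a clock process is due to [GL25], and was sharpened by Buchbinder, Naor and Wajc [BNW25].

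**Online Coverage Problems.** Multiplicative updates followed by rounding go back to [AAA+09, BN09]. Gupta and Nagarajan [GN14] use rounding with alterations to obtain bounds in terms of column sparsity.

Lower bounds for unweighted online set cover carry over to our problem, with $\rho$ at most the number of items. When $n$ and $\rho$ are polynomially related, efficient algorithms have ratio $\Omega(\ln n\ln\rho)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$ [Kor04]. Improving on [DN26], Levin [Lev26] proved the unconditional bound $\Omega(\ln n\ln\rho/(\ln\ln n+\ln\ln\rho))$ for $\log_2n\le\rho\le2^{\sqrt n}$. In this range, Theorem 1 is optimal for unit costs up to doubly logarithmic factors.

### 1.3 Notation and Preliminaries.

We work with the *residual functions* and their marginals,
$$h_t(S)=\frac{f^{(t)}(N)-f^{(t)}(S)}{f_{\min}},\qquad h_t(j\mid S)=h_t(S)-h_t(S\cup\{j\}).$$
Marginals are nonincreasing in $S$ and lie in $\{0\}\cup[1,\rho]$. A set covers $h_t$ if $h_t$ vanishes on it. Let $O$ be an optimal cover of $h_T$, so $O$ covers every earlier function. Put $L_i=\{j:c_j<2^i\}$ and $x(X)=\sum_{j\in X}x_j$.

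**Fact 3.** *Suppose $S\cup B$ covers $h=h_t$.*

*(a) $h(S)\le\sum_{j\in B}h(j\mid S)\le\rho|B\setminus S|$.*

*(b) Scan $B$, adding to $S$ each element whose current marginal is positive. This yields a cover after at most $h(S)$ additions. We call it* completing $S$ from $B$.

*(c) Order $B$, and let $B_{<j}$ be the predecessors of $j$. Then $S$ together with $\{j\in B:h(j\mid S\cup B_{<j})>0\}$ is a cover.*

Parts (a) and (b) follow directly from the bounds on marginals. In (c), the displayed marginals sum to $h(S)$, and dropping the other elements only increases them.

**Samples.** Let $\mathrm{Pois}(y)$ contain each $j$ independently with probability $1-e^{-y_j}$. A *rate-$\lambda$ sample* $R$ consists of one Poisson process of intensity $\lambda$ on $[0,\infty)$ per element, all independent. Given vectors $x_1\le x_2\le\cdots$, let $R_t$ be the set of elements $j$ with a point in $[0,x_{t,j}]$. Then $R_t\sim\mathrm{Pois}(\lambda x_t)$, these sets increase with $t$, and $\mathbb E\,c(R_T)\le\lambda c(x_T)$. If the points of a sample are colored independently, the color classes are independent samples.

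**Reducing the costs.** We may assume that *all costs lie in $[1,\kappa^3]$*, so that $c(N)\le n^4$. If $c_{\max}/c_{\min}\le n$, this is just scaling.

Otherwise, let $\tau_t$ be the least $\tau$ such that $\{j:c_j\le\tau\}$ covers $h_t$. It is nondecreasing, and the optimum at time $t$ lies in $[\tau_t,n\tau_t]$. Phase $i$ consists of the times with $n^i\le\tau_t<n^{i+1}$. At its start, buy and contract all elements of cost at most $n^{i-1}$, which costs no more than the current optimum. Ignore elements of cost at least $n^{i+2}$, which no optimal cover in this phase uses. Then rescale and restart the algorithm. The optimum of phase $i$ is at most $\min\{n^{i+2},c(O)\}$, so these optima sum to at most $4c(O)$.

No algorithm starts before $h_t(\emptyset)>0$, so $c(O)\ge1$. From now on $n$ serves only as an upper bound on $|N|$, and we assume it exceeds a suitable constant.

**Unknown parameters.** We may also assume that $T$ and $\rho$ are known. Both terms of the minimum in Theorem 1 are nondecreasing in time and computable online. For $\alpha=1,2,4,\dots$, run a fresh copy of the algorithm of Section 2 while the first term is at most $\alpha$, and then one of Section 3 while the second is. Tune each copy to the largest parameters compatible with $\alpha$. Each costs $O(\alpha\ln n)c(O)$, and the sum is geometric. The same doubling applies to Theorem 2(a).

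## 2 An $O(\ln n\ln(T\rho))$ competitive algorithm

We ignore running time until Section 4. Lemmas 4 and 5 hold for the residual function of any monotone submodular function, whatever its marginals.

### 2.1 Solving the LP Online.

Wolsey's LP for $h$ has one *row* for each $S\subseteq N$:
$$\sum_j h(j\mid S)\,x_j\ \ge\ h(S).$$
By submodularity, the indicator vector of any cover satisfies every row.

The *solver* starts from $x_j=n^{-4}$. Given a violated row, it sets $a_j=h(j\mid S)/h(S)\in[0,1]$ and makes the *update* $x_j\leftarrow x_j(1+a_j/c_j)$ for all $j$. The following analysis is standard [AAA+09, BN09].

**Lemma 4.** *The number $m$ of updates never exceeds a bound $m_0=O(n^5)$, and $c(x)\le1+m$. If $z\in[0,1]^N$ satisfies every row used, then $m=O(c(z)\ln n)$.*

*Proof.* Initially $c(x)\le1$, and an update adds $a\cdot x<1$. Since $a_j/c_j\le1$, an update raises $\sum_jc_jz_j\ln x_j$ by at least $(a\cdot z)\ln2\ge\ln2$. As $x_j\le 1+m$, we get
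$$m\ln2\le c(z)\ln\big(n^4(1+m)\big).$$
Taking $z=\mathbf 1$ gives $m=O(n^5)$. Substituting this back proves the last claim. ∎

### 2.2 Rounding Fractional Solutions.

Give each $j$ an independent exponential clock of rate $x_j$. For $C\subseteq N$, let $C(s)$ be $C$ together with the elements whose clocks ring by time $s$. For a horizon $\mu$, let $V_C$ be the event that $x$ violates the row of $C(s)$ for some $s\in[0,\mu]$.

**Lemma 5.** $\mathbb E\big[h(C(\mu))\,\mathbf 1_{\neg V_C}\big]\le e^{-\mu}h(C)$.

*Proof.* Let $Z(s)$ equal $h(C(s))$ until a violated row is reached, and $0$ from then on. Before that moment, the drift of $Z$ is at most $-\sum_jx_jh(j\mid C(s))\le-Z(s)$. Hence $\frac{d}{ds}\mathbb EZ\le-\mathbb EZ$. ∎

Given $\theta\le1/2$, we will ask the solver for one of the following guarantees at every time step. The last two concern functions with marginals in $\{0\}\cup[1,\rho]$.

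* **(A)** With $\lambda=\ln(2/\theta)$: $\ \mathbb E\,h(L_i\cup\mathrm{Pois}(\lambda x))\le\theta\,h(L_i)$ for all $i\ge0$.
* **(B)** With $\lambda=\ln(2n\rho/\theta)$: $\ \mathrm{Pois}(\lambda x)$ covers $h$ with probability at least $1-\theta$.
* **(C)** With $\lambda=2\ln(2\rho/\theta)$: $\ \mathbb E\,h(C\cup\mathrm{Pois}(\lambda x))\le\theta\,h(C)$ for all $C\subseteq N$.

If the solver updates until no row is violated, Lemma 5 gives all three. For (B), use that the positive values of $h$ lie in $[1,n\rho]$.

Let $x_t$ be the solver's vector at the end of step $t$. The solver never sees the sample drawn from its vectors, so we treat the sequence $(x_t)$ as fixed.

### 2.3 The Analysis.

We begin with the backup algorithm, in the generality that Section 3 needs.

**Lemma 6 (Backup Lemma).** *Let $G_1\subseteq G_2\subseteq\cdots$ be fixed sets revealed online. Suppose an unknown $z\in[0,1]^N$ satisfies all rows of $h_t(\cdot\cup G_t)$ for all $t\le T$. Then an online algorithm can maintain increasing sets $S_t$, with $G_t\cup S_t$ covering $h_t$, at expected cost*
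$$O\big((1+c(z)\ln n)\ln(n\rho)\big).$$

*Proof.* Run the solver on $h_t(\cdot\cup G_t)$ with guarantee (B) and $\theta=n^{-4}/(m_0+n+1)$. Buy $R_t$, for a rate-$\lambda$ sample $R$. If $G_t\cup R_t$ ever fails to cover $h_t$, buy all of $N$. By Lemma 4, the sample has the claimed cost.

The times up to $T$ split into at most $m_0+n+1$ intervals on which $(G_t,x_t)$ is constant. By time-monotonicity, a failure within an interval implies a failure at its last step. So we buy $N$ with probability at most $n^{-4}$, which adds at most $1$ to the expected cost. ∎

With $G_t=\emptyset$ and $z=\mathbf 1_O$, the ratio is $O(\ln n\ln(n\rho))$. This proves Theorems 1 and 2(a) when $\rho>n$, and the first bound of Theorem 1 when $T>n$. *Assume $\rho\le n$ in the remaining proofs of Sections 2 and 3.*

**Lemma 7.** *Completing $S$ from $N$ in order of increasing cost costs at most $\sum_{i\ge0}2^{i+1}h_t(S\cup L_i)$. Moreover, for $t\le T$,*
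$$\sum_{i\ge0}2^{i+1}h_t(L_i)\le4\rho\,c(O).$$

*Proof.* Once $L_i$ has been scanned, all its elements have zero marginal, so the residual is at most $h_t(S\cup L_i)$. This bounds the number of purchases with cost in $[2^i,2^{i+1})$. For the second claim, use $h_t(L_i)\le\rho|O\setminus L_i|$ and $\sum_{i\ge0:\,2^i\le c_j}2^{i+1}\le4c_j$. ∎

*Proof of Theorem 1, first bound.* Let $T\le n$. Use guarantee (A) with $\theta=1/(T\rho)$. At each step buy $R_t$, and then complete the solution in order of increasing cost. The sample costs $O(\ln(T\rho)\ln n)c(O)$ in expectation. By Lemma 7 and (A), each completion has expected cost at most $4\theta\rho\,c(O)=4c(O)/T$. ∎

*Proof of Theorem 2(a).* Use the same algorithm with $\theta=1/\rho$, but feed the solver $h'_t=h_t-h_{t-1}$, where $h_0=0$. This is the residual function of the newest summand, and $O$ covers it. Every $S\supseteq S_{t-1}$ has $h_t(S)=h'_t(S)$. So the completions have total expected cost at most
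$$\sum_t\sum_i2^{i+1}\,\theta\,h'_t(L_i)=\theta\sum_i2^{i+1}h_T(L_i)\le4c(O).\qquad∎$$

## 3 An $O\big(\ln n\,(\Lambda+\sqrt{\Lambda\ln\kappa})\big)$ competitive algorithm

Fix the parameters
$$\Gamma=\rho^2\ln^6n,\qquad\theta=\frac1{\rho\Gamma^2},\qquad\lambda=2\ln\frac{2\rho}\theta,\qquad d=1+\Big\lfloor\sqrt{\tfrac{3\ln\kappa}{\ln\Gamma}}\Big\rfloor,\qquad K=8d\lambda .$$
Both $\lambda$ and $\ln\Gamma$ are $\Theta(\Lambda)$. Hence $K=O(\Lambda+\sqrt{\Lambda\ln\kappa})$, which is $O(\ln n)$.

**The algorithm.** Run the solver on $h_t$ with guarantee (C). Buy $R_t$, for a rate-$K$ sample $R$. On top of this, run the backup algorithm with $G_t=R_t$, using its own solver and fresh randomness.

**Lemma 8 (Repair Lemma).** *There is a vector $z=z(R)\in[0,1]^N$ that satisfies all rows of $h_t(\cdot\cup R_t)$ for all $t\le T$, and has $\mathbb E\,c(z)=O(c(O)/\ln^2n)$.*

*Proof of Theorem 1, second bound.* By Lemma 4, the sample costs $O(K\ln n)c(O)$ in expectation. Condition on $R$ and apply Lemma 6 with $z(R)$. The backup algorithm pays $O(\ln n+\ln^2n\cdot\mathbb E\,c(z))=O(\ln n)c(O)$ in expectation. ∎

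The rest of the section proves Lemma 8. The algorithm never computes $z$, so the construction may look at $O$ and at the whole input.

### 3.1 Building the Repairs.

Let $U=\max\{c(O),c(x_T)\}$, so $U=O(\ln n)c(O)$.

**A tree on the time steps.** We will find sets that complete $R_t$ to a cover. By time-monotonicity, it suffices to treat the last step of each interval on which $x_t$ is constant. Keep only these steps, and repeat the final one until $T=2^{H-1}$ for an integer $H$. Lemma 4 lets us take $H=O(\ln n)$.

For $t<T$, define the parent $p(t)=t+b(t)$, where $b(t)$ is the largest power of two dividing $t$. This is the binary indexed tree [Fen94]. Counting each node as its own ancestor and descendant, it has three properties:

1. Each node has at most $H$ ancestors.
2. The descendants of $t$ form the interval $(t-b(t),t]$.
3. Each time lies in at most $H-1$ of the intervals $(t,p(t)]$, because those with equal $b(t)$ are disjoint.

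**Cost classes.** Let $M=\Gamma^d$ and $\gamma_a=M^{d-a}$. Since $M^d>\kappa^3$, the classes
$$N_a=\{j:\gamma_a\le c_j<\gamma_{a-1}\},\qquad a=1,\dots,d,$$
partition $N$. Write $N_{>a}$ for the union of the classes cheaper than $N_a$, and $N_{<a}$ for the union of the more expensive ones.

**Subsamples.** There is one stage per class. Let $P^1=R$. Stage $a$ receives a sample $P^a$ of rate $K-2(a-1)\lambda$ and marks each point independently with probability
$$\beta=\frac1{4d-a+1}\le\frac1{2(d+1)}.$$
The marked points form a sample $R^a$ of rate $2\lambda$, and the others form $P^{a+1}$. The sets built in stage $a$ will depend only on $R^1,\dots,R^a$ and private coins. Thus $P^a$ is independent of the earlier stages.

**The invariant.** Stage $a$ chooses *repairs* $A^a_t\subseteq N_a$ and sets
$$W^a_t=W^{a-1}_t\cup(R^a_t\setminus N_{>a})\cup A^a_t,\qquad W^0_t=\emptyset .$$
It ensures that
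$$W^a_t\cup N_{>a}\ \text{ covers } h_t\text{ for every }t. \tag{1}$$
This holds for $a=0$, since $N_{>0}=N$. The sets $W^a_t$ need not increase with $t$. Let $r_a=\sum_{t=2}^T|W^a_t\setminus W^a_{t-1}|$ count their insertions.

Now fix $a$, condition on the earlier stages, and put $C_t=W^{a-1}_t\cup N_{>a}$. By (1), $C_t\cup N_a$ covers $h_t$. We first find a pool from which all repairs can be drawn.

**Claim 9.** *There is $B\subseteq N_a$ such that $C_t\cup B$ covers $h_t$ for all $t$, and $c(B)\le\rho\,(c(O)+\gamma_{a-1}r_{a-1})$.*

*Proof.* Start with $B=O\cap N_a$. For $t=T,\dots,1$, complete $C_t\cup B$ from $N_a$ and add the new elements to $B$.

At $t=T$, Fact 3 allows at most $\rho|O\cap N_{<a}|$ additions, each cheaper than any element of $N_{<a}$. So far $c(B)\le\rho\,c(O)$. At $t<T$, the set $C_{t+1}\cup B$ covers $h_t$ by time-monotonicity. Hence there are at most $\rho|C_{t+1}\setminus C_t|$ additions, each of cost below $\gamma_{a-1}$. ∎

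For an order $\sigma$ of $B$ and a set $Y$, define the *eligible* elements
$$E^\sigma_t(Y)=\{j\in B:\ h_t(j\mid C_t\cup Y\cup B_{<j})>0\}.$$
This set can only shrink as $Y$ grows. By Fact 3(c), $C_t\cup Y\cup E^\sigma_t(Y)$ covers $h_t$. The next claim makes every element unlikely to be eligible. Its proof is the greedy argument of Edmonds [Edm70].

**Claim 10.** *For each $t$ there is a distribution $\mathcal D_t$ over orders such that $e_{t,j}(Y):=\Pr_{\sigma\sim\mathcal D_t}[j\in E^\sigma_t(Y)]$ satisfies*
$$\mathbb E\,e_{t,j}(\mathrm{Pois}(\lambda x_t))\le\Gamma^{-2}\qquad\text{for all }j\in B.$$

*Proof.* Let $Y\sim\mathrm{Pois}(\lambda x_t)$ and $v^\sigma_j=\mathbb E\,h_t(j\mid C_t\cup Y\cup B_{<j})$. Nonzero marginals are at least $1$, so $\Pr_Y[j\in E^\sigma_t(Y)]\le v^\sigma_j$. For a suffix $X$ of $\sigma$, telescoping, guarantee (C) and Fact 3(a) give
$$\sum_{j\in X}v^\sigma_j=\mathbb E\,h_t\big(C_t\cup Y\cup(B\setminus X)\big)\le\theta\,h_t\big(C_t\cup(B\setminus X)\big)\le\theta\rho|X|=\Gamma^{-2}|X|.$$
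Given weights $w\ge0$ on $B$, let $\sigma$ sort them increasingly. The superlevel sets of $w$ are then suffixes, so $\sum_jw_jv^\sigma_j\le\Gamma^{-2}\sum_jw_j$. The minimax theorem yields $\mathcal D_t$. ∎

Draw independent orders $\sigma_t\sim\mathcal D_t$ and process the tree from the root $T$ downwards, with $A^a_{p(T)}=\emptyset$. At node $t$, complete
$$C_t\cup R^a_t\cup A^a_{p(t)}\quad\text{from}\quad E^{\sigma_t}_t(R^a_t).$$
Let $Q_t$ be the set of added elements, and put $A^a_t=A^a_{p(t)}\cup Q_t$. This establishes (1).

### 3.2 The Improved Analysis.

We first bound the total number $q_a=\sum_t|Q_t|$ of additions in stage $a$. Here expectations are over all stages.

**Claim 11.** *Both $\gamma_a\mathbb E\,q_a$ and $\gamma_a\mathbb E\,r_a$ are at most $6\rho H\lambda U$.*

*Proof.* Let $s_a=|R^a_T\setminus N_{>a}|$, so $\mathbb E\,s_a\le2\lambda U/\gamma_a$. At the root, $|Q_T|\le\rho|O\setminus N_{>a}|\le\rho U/\gamma_a$. For $t<T$, the cover built at $p(t)$ also covers $h_t$. Fact 3 therefore gives
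$$|Q_t|\le\rho\,\big|(C_{p(t)}\cup R^a_{p(t)})\setminus(C_t\cup R^a_t)\big|.$$
The sequence $C_t\cup R^a_t$ has at most $r_{a-1}+s_a$ insertions. By property 3,
$$q_a\le\rho U/\gamma_a+\rho(H-1)(r_{a-1}+s_a).$$
By property 2, each $Q_t$ is held during a single interval of time, so $r_a\le r_{a-1}+s_a+q_a$. Thus both $q_a$ and $r_a$ are at most $\rho H(r_{a-1}+s_a+U/\gamma_a)$. Both quantities in the claim are then at most
$$\rho H\big(\gamma_{a-1}\mathbb E\,r_{a-1}/M+3\lambda U\big).$$
Since $r_0=0$ and $M\ge\Gamma\ge2\rho H$, the claim follows by induction on $a$. ∎

These repairs are far too expensive to buy. The saving comes from averaging over the marking and the orders. Let $\mathcal G$ be the information consisting of $P^a$ and the earlier stages, including $R^1,\dots,R^{a-1}$. Note that $\mathcal G$ determines $R$. For $j\in B$, define
$$\pi_{t,j}=\Pr[j\in Q_t\mid\mathcal G],\qquad\bar e_{t,j}=\mathbb E[e_{t,j}(R^a_t)\mid\mathcal G].$$
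Only eligible elements enter $Q_t$, so $\pi_{t,j}\le\bar e_{t,j}$.

**Claim 12.** *Conditioned on the earlier stages, $\ \mathbb E\big[\pi_{t,j}\,\bar e_{t,j}^{\,d+1}\big]\le\Gamma^{-2(d+1)}\Pr[j\in Q_t]$.*

*Proof.* Mark the points of $P^a$ another $d+1$ times, independently and with probability $\beta$ each time. Call the resulting samples $Y^1,\dots,Y^{d+1}$. All markings are independent given $P^a$, so the left side equals
$$\mathbb E\Big[\mathbf 1[j\in Q_t]\prod_{i=1}^{d+1}e_{t,j}(Y^i_t)\Big].$$
Let $Z^i$ consist of the points of $Y^i$ that lie neither in $R^a$ nor in any other $Y^{i'}$. Since $e_{t,j}$ is nonincreasing, replacing each $Y^i$ by $Z^i$ can only increase the expectation.

The samples $R^a,Z^1,\dots,Z^{d+1}$ are distinct color classes of $P^a$, and are therefore independent. The event $j\in Q_t$ depends only on $R^a$ and the orders, so the expectation factors. Each $Z^i$ has rate $2\lambda(1-\beta)^{d+1}\ge\lambda$. By Claim 10 and monotonicity, it contributes a factor of at most $\Gamma^{-2}$. ∎

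*Proof of Lemma 8.* For $j\in N_a$, set
$$z_j=\max_t\ \Pr[j\in A^a_t\mid R].$$
By (1) with $a=d$, the set $R_t\cup\bigcup_aA^a_t$ always covers $h_t$. Hence the indicator of $\bigcup_aA^a_t$ satisfies every row of $h_t(\cdot\cup R_t)$. So does its expectation given $R$, and so does the larger vector $z$. The same sets handle the time steps we discarded.

For the cost, fix a stage $a$. Either $\pi_{t,j}\le\bar e_{t,j}\le1/\Gamma$, or $\Gamma\bar e_{t,j}>1$. In both cases,
$$\pi_{t,j}\le\Gamma^{-1}+\Gamma^{d+1}\pi_{t,j}\,\bar e_{t,j}^{\,d+1}.$$
The set $A^a_t\subseteq B$ is the union of $Q_s$ over the at most $H$ ancestors $s$ of $t$. Thus, for $j\in B$,
$$\max_t\Pr[j\in A^a_t\mid\mathcal G]\ \le\ \frac H\Gamma+\Gamma^{d+1}\sum_{s=1}^T\pi_{s,j}\,\bar e_{s,j}^{\,d+1}.$$
For $j\notin B$ the left side is zero. Since $\mathcal G$ determines $R$, the expectation of the left side is at least $\mathbb E\,z_j$. Multiply by $c_j<\gamma_{a-1}=\Gamma^d\gamma_a$, sum over $j$, and apply Claim 12:
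$$\mathbb E\sum_{j\in N_a}c_jz_j\ \le\ \frac H\Gamma\,\mathbb E\,c(B)+\frac{\gamma_a\mathbb E\,q_a}{\Gamma}\ =\ O\Big(\frac{\rho^2H^2\lambda U}\Gamma\Big).$$
The last step uses Claims 9 and 11. Now sum over the $d$ stages. Each of $d\lambda$, $H$ and $U/c(O)$ is $O(\ln n)$, so
$$\mathbb E\,c(z)=O(\rho^2\ln^4n/\Gamma)\,c(O)=O(c(O)/\ln^2n).\qquad∎$$

## 4 Polynomial Runtime

Our proofs used only Lemma 4 and the guarantees (A)–(C). In every application $1/\theta$ is polynomial in $n$, and (C) is used only when $\rho\le n$.

### 4.1 Finding Violated Constraints.

**Lemma 13.** *Under these conditions, each guarantee has a test running in time $\mathrm{poly}(n,\ln(1/\delta))$. If $x\ge n^{-4}\mathbf 1$ fails the guarantee, the test returns a violated row with probability at least $1-\delta$.*

*Proof.* A *trial* is one draw of the clocks. Started from $C$, it visits at most $n+1$ sets, whose rows we can check directly.

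*Guarantees (A) and (B).* The relevant starting sets are the $O(\ln n)$ distinct sets $L_i$ for (A), and $\emptyset$ for (B). From each, run $\lceil(2/\theta)\ln(1/\delta)\rceil$ trials with horizon $\lambda$. If $\Pr[V_C]>\theta/2$ for one of them, we find a violated row with probability at least $1-\delta$. Otherwise Lemma 5 gives the guarantee, because
$$\mathbb E\,h(C(\lambda))\le(e^{-\lambda}+\theta/2)\,h(C)\quad\text{and}\quad\Pr[h(C(\lambda))>0]\le e^{-\lambda}n\rho+\theta/2$$
in the two respective cases.

*Guarantee (C).* Let $\mu=\lambda/2=\ln(2\rho/\theta)$ and $\varepsilon=\theta/(4n^4)$. Draw $k$ trials, and let $Y_i$ be the set of elements that ring by time $\mu$ in trial $i$. The function
$$\Psi(C)=\frac1k\sum_{i=1}^kh(C\cup Y_i)-\frac\theta2\,x(N\setminus C)$$
is supermodular. Submodular functions can be minimized in polynomial time [GLS81], so we can find a maximizer $C^*$. The test checks all rows visited by these same $k$ trials when started from $C^*$.

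Take $k=O((n\rho/\varepsilon)^2(n+\ln(1/\delta)))$. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ the empirical means of $h(C(\mu))$ and $h(C(\mu))\mathbf 1_{\neg V_C}$ are within $\varepsilon$ of their expectations for every $C$. Suppose this happens and no violated row is found. We show that (C) holds.

The row of $C^*$ is satisfied, so $h(C^*)\le\rho\,x(N\setminus C^*)$. The two empirical means coincide at $C^*$, so Lemma 5 gives
$$\Psi(C^*)\le e^{-\mu}h(C^*)+\varepsilon-\tfrac\theta2\,x(N\setminus C^*)\le\varepsilon .$$
Hence $\Psi\le\varepsilon$ everywhere. Since $2\varepsilon\le\frac\theta2x(X)$ for nonempty $X$, we obtain
$$\mathbb E\,h\big((N\setminus X)\cup\mathrm{Pois}(\mu x)\big)\le\theta\,x(X)\qquad\text{for all }X\subseteq N. \tag{2}$$

Now fix any $C$, and let $X=\{j:h(j\mid C(\mu))>0\}$. Every element of $X$ has marginal at least $1$ throughout $[0,\mu]$, and $\mu\ge1$. Therefore
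$$h(C)\ \ge\ \int_0^\mu\mathbb E\sum_jx_j\,h(j\mid C(s))\,ds\ \ge\ \mathbb E\,x(X).$$
Elements outside $X$ add nothing to $C(\mu)$, so $h(C(\mu)\cup Y)=h((N\setminus X)\cup Y)$ for every $Y$. Take an independent $Y\sim\mathrm{Pois}(\mu x)$ and apply (2):
$$\mathbb E\,h(C\cup\mathrm{Pois}(\lambda x))\le\theta\,\mathbb E\,x(X)\le\theta\,h(C).\qquad∎$$

### 4.2 Implementing the Algorithm Efficiently.

At each step, the solver alternates tests and updates until a test finds no violated row. Its $i$-th test overall uses $\delta=1/(2i^2n^4)$. By Lemma 4, it runs at most $m_0+1$ tests per step and $t+m_0$ tests by time $t$. So step $t$ takes time $\mathrm{poly}(n,\ln t)$.

With probability at least $1-n^{-4}$, the requested guarantee holds at every step. The tests use their own coins, so we may condition on them and apply Sections 2 and 3 unchanged. Otherwise the algorithm still outputs covers and pays at most $c(N)\le n^4$, which adds $O(1)$ to its expected cost. This completes the proofs of Theorems 1 and 2(a).

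## 5 What Remains Open

We have not determined whether $O(\ln n\ln\rho)$ is achievable for every time-monotone sequence. For unit costs, Theorem 1 misses it by an additive $O(\ln n\ln\ln n)$. For arbitrary costs and constant $\rho$, the best ratio lies between $\Omega(\ln n)$ and $O(\ln^{3/2}n\sqrt{\ln\ln n})$.

## A Matroid Rank Functions

We prove Theorem 2(b). The algorithm extends the rule of holding a uniformly random surviving set, which solves online set cover when one set suffices [Kor04].

For a matroid, $h_t(S)$ is the least number of elements that must be added to make $S$ spanning. By time-monotonicity, it is nondecreasing in $t$.

Order $N$ once by $\lfloor\log_2c_j\rfloor$, breaking ties uniformly at random. At time $t$, buy every element with positive marginal given its predecessors. By Fact 3(c), this yields a cover.

Consider the elements with cost in $[2^i,2^{i+1})$, and condition on the set $P$ of the first $\ell$ of them. The $\ell$-th one is uniform in $P$. It is bought only if it is *pivotal*, where we call $j\in P$ pivotal if $h_t(j\mid L_i\cup P\setminus\{j\})>0$ for some $t\le T$.

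List the pivotal elements as $j_1,\dots,j_q$, with witnessing times $t_1\le\dots\le t_q$. Put $F_s=L_i\cup P\setminus\{j_1,\dots,j_s\}$ and $t_0=t_1$. By submodularity, $h_{t_s}(j_s\mid F_s)\ge1$. Hence
$$h_{t_s}(F_s)\ \ge\ h_{t_s}(F_{s-1})+1\ \ge\ h_{t_{s-1}}(F_{s-1})+1 .$$
It follows that $q\le h_T(F_q)\le h_T(L_i)$. So the $\ell$-th element is bought with probability at most $h_T(L_i)/\ell$. Summing over $\ell$ and $i$ and applying Lemma 7, the expected cost is at most
$$(1+\ln n)\sum_i2^{i+1}h_T(L_i)=O(\ln n)\,c(O).\qquad∎$$
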